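\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\myerson}{\widetilde{p}}

\begin{document}
\title{A Short Proof of the Optimal Auction for a Bidder with an Ex Post ROI Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Optimal Ex Post ROI Auction}
\institute{}
\maketitle

\begin{abstract}
Lv, Bei, Zheng and Wu determined the revenue-maximizing auction for one bidder with a public, ex post return-on-investment (ROI) constraint, under decreasing marginal revenue. Their auction randomizes and charges the first price up to a threshold, and sells with certainty above it. We derive this theorem from a single identity. One integration by parts expresses the gap between a fixed number and the revenue of any truthful auction as a sum of three nonnegative terms, and all three vanish for their auction. The proof needs no payment characterization, no reduction to a special class of auctions, and no smoothness of the allocation. It also gives the optimal revenue in closed form and shows that the optimum is almost surely unique.
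\end{abstract}

\section{Introduction}

An advertiser who buys through an auto-bidding service often specifies a return on investment (ROI): the value she receives must be at least $M$ times what she pays. The requirement is called \emph{ex ante} if it is imposed on average over values, and \emph{ex post} if it is imposed for each realized value. The ex post version affects incentives as well as participation, because a bidder may be unable to afford the outcome meant for a higher value.

Lv, Bei, Zheng and Wu~\cite{lv} studied the ex post version with a public ratio $M>1$. They showed that a truthful auction charges the Myerson payment minus a rebate. Their main theorem then identifies the optimal auction for a single bidder whose value distribution has decreasing marginal revenue (DMR). In contrast to Myerson's posted price~\cite{myerson}, this auction is randomized.

The rebate is a running maximum, so revenue is not linear in the allocation rule. The proof in~\cite{lv} deals with this by narrowing down the shape of an optimal auction in several stages. The purpose of this paper is to show that these stages can be skipped.

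\subsection{Our Results}

We give a self-contained proof of the optimal auction theorem of~\cite{lv} (Theorem~\ref{thm:opt}). The only structural fact we use is that the rebate is nondecreasing, which holds because underbidding is always affordable (Lemma~\ref{lem:rebate}). We then write down one explicit weight function and integrate by parts against it. The result is an exact formula for the revenue lost by an arbitrary truthful auction (Lemma~\ref{lem:gap}), from which optimality can be read off.

The argument gives slightly more than the original statement. Existence of an optimum is proved along the way, and competing auctions need only be measurable. The optimal revenue is $MD(1-F(D))$, where $D$ is the threshold and $F$ is the value distribution. The optimum is almost surely unique. Finally, the second of the two cases that define $D$ in~\cite{lv} never occurs.

For completeness, the appendix gives a short proof of the other theorem of~\cite{lv}, the characterization of truthful auctions (Theorem~\ref{thm:char}). The main proof does not use it.

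\subsection{Related Work}

Ex ante ROI constraints are treated in~\cite{balseiro,golrezaei}, and deterministic auctions under the ex post constraint in~\cite{cavallo}. On the DMR condition, see~\cite{che,devanur,fiat}.

We know of two earlier derivations of the optimal auction. Lv et al.~\cite{lv} begin with an optimal, piecewise differentiable auction and apply their characterization. One perturbation argument removes the rebate, and a second shows that the auction is everywhere flat or first-price. A differential equation and an exchange argument then leave a one-parameter family, over which they optimize. Zhuang, Yu, Wang, Wang and Wang~\cite{zhuang} allow the ratio to be private and show that every truthful single-bidder mechanism is dominated by a convex pricing function. For a public ratio, a positive density and strict DMR, their Theorem~9 shows that a family of power-law pricing functions contains an optimum, at a unique scale. (We rely here on their statements and outline, and have not examined the details of that proof.) Both routes first restrict the class of auctions and then optimize within it. Our proof has neither step. The description of the optimal auction as a power-law price, which we use to check truthfulness, appears in~\cite{zhuang}.

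Our method is weak duality with complementary slackness, a standard tool in revenue maximization~\cite{cai,daskalakis,fiat}. Keeping only the incentive constraints against underbidding is also classical; see Moore~\cite{moore} and the discussion in~\cite{berzack}. Our contribution is the explicit dual solution for this problem and the identity it yields.

\section{Preliminaries}

We use the model of~\cite{lv}, written for one bidder. She has a public ratio $M>1$ and a private value $v\in[0,V]$. The value is normalized so that the item is worth $Mv$ to her, and $v$ is the most she may pay per unit of allocation. It is drawn from a distribution $F$ with a continuous density $f$ on $[0,V]$.

An auction is a pair of measurable functions, an allocation rule $x:[0,V]\to[0,1]$ and a payment rule $p:[0,V]\to\mathbb{R}$. A bid $b$ is \emph{affordable} for value $v$ if $p(b)\le vx(b)$. It then gives utility $Mvx(b)-p(b)$, and otherwise it gives utility $-\infty$.

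\begin{definition}
An auction is \emph{dominant-strategy incentive compatible (DSIC)} if the bid $v$ maximizes the utility of value $v$ for every $v$. It is \emph{individually rational (IR)} if this bid always gives nonnegative utility, or equivalently if $p(v)\le vx(v)$ for every $v$. It is \emph{truthful} if it is both DSIC and IR.
\end{definition}

The revenue is $\rev=\int_0^V p(v)f(v)\diff v$. We write
\[
u(v)=Mvx(v)-p(v),\qquad r(v)=u(v)-M\int_0^v x(t)\diff t .
\]
If $\myerson(v)=vx(v)-\int_0^v x(t)\diff t$ denotes the Myerson payment, then $p=M\myerson-r$. We therefore call $r$ the \emph{rebate}.

\section{The Structure of Truthful Auctions}

The following lemma is all that Section~\ref{sec:opt} needs from incentive compatibility.

\begin{lemma}\label{lem:rebate}
In a truthful auction, the rebate $r$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $z<v$. Since $p(z)\le zx(z)\le vx(z)$, value $v$ can afford the bid $z$. Hence
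\[
u(v)\ge Mvx(z)-p(z)=u(z)+M(v-z)x(z).
\]
So $u$ is nondecreasing, and $u'\ge Mx$ wherever $u$ is differentiable in $(0,V)$. By Lebesgue's theorem on monotone functions, $u'$ exists almost everywhere and $u(v)-u(z)\ge\int_z^v u'\ge M\int_z^v x$. \qed
\end{proof}

In particular, $u$ and $p$ are bounded. The characterization of~\cite{lv} determines the rebate exactly. It applies to any number of bidders, by fixing the bids of all but one. As in~\cite{lv}, the allocation rule is taken to be right-continuous for this statement. The proof is in Appendix~\ref{app:char}.

\begin{theorem}[Characterization~\cite{lv}]\label{thm:char}
Let $x$ be right-continuous and let $p(0)=0$. Then $(x,p)$ is DSIC if and only if $x$ is nondecreasing and, for all $v$,
\[
p(v)=M\myerson(v)-\max_{0\le z\le v}\{M\myerson(z)-zx(z)\}.
\]
\end{theorem}

\section{The Optimal Auction for a Single Bidder}\label{sec:opt}

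We begin with what the proof looks like in the example used in~\cite{lv}.

\begin{example}
Let $v$ be uniform on $[0,1]$ and let $M=2$. Lemma~\ref{lem:gap} below says that every truthful auction satisfies
\[
\tfrac38-\rev=\tfrac43\int_0^{3/4}(vx-p)\diff v+\int_0^1\min\{\tfrac v3,1-v\}\diff r+2\int_{3/4}^1(2v-1)(1-x)\diff v .
\]
All three terms are nonnegative, so $\rev\le\frac38$. For the posted price $\frac12$ they equal $\frac1{24}$, $\frac1{12}$ and $0$. For $x(v)=\min\{\frac43v,1\}$ and $p(v)=\min\{v,\frac34\}\,x(v)$ they all vanish.
\end{example}

\begin{definition}
The distribution $F$ has \emph{decreasing marginal revenue (DMR)} if $\psi(v)=vf(v)+F(v)-1$ is nondecreasing on $[0,V]$.
\end{definition}

Throughout, we put $a=\frac1{M-1}$ and $c=1+a=aM$.

\begin{theorem}[Optimal auction~\cite{lv}]\label{thm:opt}
Let $F$ be DMR. Then $\int_0^V\psi(v)v^a\diff v>0$, and exactly one $D\in(0,V)$ satisfies $\int_0^D\psi(v)v^a\diff v=0$. Define an auction as follows:
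\begin{itemize}
\item for $v<D$, let $x^*(v)=(v/D)^a$ and $p^*(v)=vx^*(v)$;
\item for $v\ge D$, let $x^*(v)=1$ and $p^*(v)=D$.
\end{itemize}
This auction is truthful and maximizes revenue among all truthful auctions. Its revenue is $MD(1-F(D))$, and every optimal auction agrees with it with probability one.
\end{theorem}

The statement in~\cite{lv} has a second case, which sets $D=V$ when $\int_0^V\psi(v)v^a\diff v\le0$. By the first assertion this case is empty, so Theorem~\ref{thm:opt} contains the full statement.

We first construct the weight, then derive the identity, and then deduce the theorem. The weight comes from an average of $\psi$:
\begin{equation}\label{eq:Psi}
\Psi(v)=\int_0^1\psi(sv)\,cs^a\diff s,\qquad\text{so that}\qquad v^c\,\Psi(v)=c\int_0^v\psi(t)t^a\diff t .
\end{equation}
The function $\Psi$ is continuous on $[0,V]$ and continuously differentiable on $(0,V]$. Since $cs^a$ is a probability density on $[0,1]$, we have $\Psi(0)=-1$, and DMR gives
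\begin{equation}\label{eq:dmr}
\Psi\text{ is nondecreasing}\qquad\text{and}\qquad\Psi\le\psi .
\end{equation}

\begin{lemma}\label{lem:weight}
We have $\Psi(V)>0$, so $\Psi$ has a zero $D\in(0,V)$. Let $w=1-F+\Psi$ on $[0,D]$ and $w=1-F$ on $[D,V]$. Then $w$ is nonnegative and Lipschitz, $w(0)=w(V)=0$, and
\begin{equation}\label{eq:coef}
vf-(M-1)vw'-Mw=\begin{cases}0&\text{on }(0,D),\\ M\psi&\text{on }(D,V).\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $G=1-F+\Psi$ on $[0,V]$, so that $G(0)=0$. By~\eqref{eq:Psi},
\[
(v^cG)'=cv^a(1-F)-v^cf+cv^a\psi=av^cf .
\]
Integrating this equation, and dividing it by $av^a$, we get respectively
\begin{equation}\label{eq:G}
G(v)=a\int_0^v(t/v)^cf(t)\diff t\qquad\text{and}\qquad(M-1)vG'+MG=vf .
\end{equation}
The first formula gives $\Psi(V)=G(V)>0$ and $0\le G(v)\le av\max f$. The second then shows that $G'$ is bounded. The two pieces of $w$ agree at $D$, so $w$ is nonnegative and Lipschitz, and it vanishes at $0$ and $V$. On $(0,D)$, equation~\eqref{eq:coef} is the second formula in~\eqref{eq:G}. On $(D,V)$, its left side is $Mvf-M(1-F)=M\psi$. \qed
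\end{proof}

\begin{lemma}\label{lem:gap}
With $D$ and $w$ as in Lemma~\ref{lem:weight}, every truthful auction satisfies
\begin{equation}\label{eq:gap}
MD(1-F(D))-\rev=\int_0^D\Psi'\,(vx-p)\diff v+\int_0^Vw\diff r+M\int_D^V\psi\,(1-x)\diff v .
\end{equation}
\end{lemma}

\begin{proof}
Since $u=Mvx-p$, at every $v\in(0,V)$ other than $D$ we have
\[
pf=\bigl[vf-(M-1)vw'\bigr]x-(f+w')(vx-p)+w'u .
\]
The function $u$ is monotone, and $w$ is Lipschitz and vanishes at both ends. Integration by parts for Stieltjes integrals therefore gives
\[
\int_0^Vw'u\diff v=-\int_0^Vw\diff u=-M\int_0^Vwx\diff v-\int_0^Vw\diff r .
\]
Also, $f+w'$ equals $\Psi'$ on $(0,D)$ and $0$ on $(D,V)$. We now integrate the expression for $pf$. The total coefficient of $x$, apart from the term in $vx-p$, is the left side of~\eqref{eq:coef}. Hence
\[
\rev=M\int_D^V\psi x\diff v-\int_0^D\Psi'\,(vx-p)\diff v-\int_0^Vw\diff r .
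\]
Finally, $\psi$ is the derivative of $-v(1-F(v))$, so $\int_D^V\psi\diff v=D(1-F(D))$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:opt}]
By~\eqref{eq:Psi} and Lemma~\ref{lem:weight}, we have $\int_0^V\psi(v)v^a\diff v>0$, and the solutions $D>0$ of $\int_0^D\psi(v)v^a\diff v=0$ are the zeros of $\Psi$. Fix one of them.

\smallskip\noindent\emph{Upper bound.}
Each term on the right of~\eqref{eq:gap} is nonnegative. For the first, use $\Psi'\ge0$ and IR. For the second, use $w\ge0$ and Lemma~\ref{lem:rebate}. For the third, use $x\le1$ and the fact that $\psi\ge\Psi\ge0$ on $[D,V]$, by~\eqref{eq:dmr}. Thus every truthful auction has $\rev\le MD(1-F(D))$.

\smallskip\noindent\emph{Attainment.}
The auction $(x^*,p^*)$ is clearly IR, and $p^*(b)=Dx^*(b)^M$ for every bid $b$. The concave function $q\mapsto Mvq-Dq^M$ is maximized over $[0,1]$ at $q=x^*(v)$, so the auction is DSIC. Its utility $u^*$ equals $(M-1)v^c/D^a$ on $[0,D]$ and $Mv-D$ on $[D,V]$. Hence $(u^*)'=Mx^*$ and the rebate is zero. All three terms in~\eqref{eq:gap} vanish, so $(x^*,p^*)$ is optimal, with the stated revenue.

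\smallskip\noindent\emph{Uniqueness.}
Let $L$ be the largest value with $F(L)=0$. On $[0,L]$ we have $\Psi=-1$, so $L<D$. For $v>L$ we have $\psi(v)>-1=\psi(0)$, so the average $\Psi(v)$ is strictly below $\psi(v)$. Differentiating~\eqref{eq:Psi} gives $\Psi'(v)=c(\psi(v)-\Psi(v))/v>0$. Thus $D$ is the only zero of $\Psi$, and $\psi>0$ on $(D,V)$. Moreover, $w>0$ on $(L,V)$: this follows from~\eqref{eq:G} for $v\le D$, and from $vw(v)=\int_v^V\psi$ for $v>D$.

In an optimal auction the three terms in~\eqref{eq:gap} vanish. So $p=vx$ a.e.\ on $(L,D)$, the rebate is constant on $(L,V)$, and $x=1$ a.e.\ on $(D,V)$. In particular, $u$ is Lipschitz on $(L,V)$, with $u'=Mx$ a.e. On $(L,D)$ we also have $u=(M-1)vx$ a.e., and hence $vu'=cu$ a.e. It follows that $u=ku^*$ and $x=kx^*$ a.e.\ on $(L,D)$, for some constant $k$. The bound $x\le1$ forces $k\le1$. On $(D,V)$, IR gives $u\ge(M-1)v$ a.e., so $u(D)\ge(M-1)D$ and $k\ge1$. Therefore $u=u^*$ on $(L,V)$, and $(x,p)=(x^*,p^*)$ a.e.\ on this interval, which has probability one. \qed
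\end{proof}

\section{Conclusion}

The optimal auction of~\cite{lv} is certified by one function $w$. In the language of duality, $w$ is the multiplier of the constraints against underbidding, and $f+w'$ is the multiplier of the ROI constraint. Complementary slackness explains its form: the coefficient of $x$ must vanish where $0<x^*<1$, and $f+w'$ must vanish where the ROI constraint is slack.

Identity~\eqref{eq:gap} does not use DMR. It proves that $(x^*,p^*)$ is optimal whenever $D$ is a zero of $\Psi$ such that $\Psi$ is nondecreasing on $[0,D]$ and $\psi\ge0$ on $[D,V]$. We have not addressed distributions that fail these conditions, or revenue maximization with several bidders.

\appendix

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}

Steps 1 and 2 are condensed versions of the arguments in~\cite{lv}. Step 3 replaces their differential argument by a finite induction. Its principle is that of Skorokhod's reflection lemma: a nondecreasing function that stays above an obstacle, and grows only when touching it, is the running maximum of the obstacle.

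\begin{proof}
Since $p(0)=0$, the bid $0$ gives every value nonnegative utility, so DSIC implies IR. Put
\[
g(v)=M\myerson(v)-vx(v)=(M-1)vx(v)-M\int_0^vx(t)\diff t,\qquad m(v)=\sup_{0\le z\le v}g(z).
\]
Then $m\ge g(0)=0$ and $r-g=vx-p$. So IR says that $r\ge g$, and the payment formula says that $r=m$. If $x$ is nondecreasing and right-continuous, then $g$ is upper semicontinuous and the supremum is attained. By the definition of $r$, the gain of value $v$ from an affordable bid $b$ is
\begin{equation}\label{eq:gain}
Mvx(b)-p(b)-u(v)=r(b)-r(v)-M\int_v^b\bigl(x(b)-x(t)\bigr)\diff t .
\end{equation}
For nondecreasing $x$, the last integral is nonnegative for either order of $v$ and $b$.

\smallskip\noindent\emph{Step 1: DSIC implies that $x$ is nondecreasing.}
Suppose that $z<v$ and $\Delta=x(z)-x(v)>0$. Value $v$ can afford the bid $z$, so $p(z)-p(v)\ge Mv\Delta$. Then $p(v)\le zx(z)-z\Delta=zx(v)$, so value $z$ can afford the bid $v$. This bid gains her at least $M(v-z)\Delta>0$, a contradiction.

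\smallskip\noindent\emph{Step 2: if $x$ is nondecreasing and $r=m$, the auction is DSIC.}
It is IR because $m\ge g$. By~\eqref{eq:gain}, a profitable bid $b$ for value $v$ must have $m(b)>m(v)$. Then $b>v$ and $m(b)=g(z)>0$ for some $z\in(v,b]$. This gives $x(z)>0$ and $r(b)=r(z)=g(z)$, so $p(z)=zx(z)$. Since $\myerson(b)-\myerson(z)\ge z(x(b)-x(z))\ge0$,
\[
p(b)=zx(z)+M\bigl(\myerson(b)-\myerson(z)\bigr)\ge zx(b)>vx(b).
\]
Thus $b$ is not affordable for $v$.

\smallskip\noindent\emph{Step 3: DSIC implies $r=m$.}
IR and Lemma~\ref{lem:rebate} give $r\ge m$, and $r(0)=m(0)=0$. Suppose that $r(v)>m(v)$ for some $v>0$. Choose $n$ so that $\delta=v/n$ satisfies $(M+1)\delta\le r(v)-m(v)$, and let $z_j=v-j\delta$. We show by induction that
\begin{equation}\label{eq:ind}
r(z_j)\ge r(v)-M\delta\bigl(x(v)-x(z_j)\bigr)\qquad\text{for }0\le j\le n .
\end{equation}
The case $j=0$ is trivial. If~\eqref{eq:ind} holds for some $j<n$, then $r(z_j)\ge m(v)+\delta\ge g(z_j)+\delta$. That is, $p(z_j)\le z_jx(z_j)-\delta\le z_{j+1}x(z_j)$, so value $z_{j+1}$ can afford the bid $z_j$. DSIC and~\eqref{eq:gain} then give
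\[
r(z_j)-r(z_{j+1})\le M\delta\bigl(x(z_j)-x(z_{j+1})\bigr),
\]
which proves~\eqref{eq:ind} for $j+1$. At $j=n$ we obtain $0=r(0)\ge r(v)-M\delta\ge\delta$, a contradiction. \qed
\end{proof}

\end{document}
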